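\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Self-similarity in the multiphase Muskat problem]{Self-similarity and optimal transport in the multiphase Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The large time behavior of $n$ immiscible fluids of finite volume spreading under gravity in a porous half-space is determined for the full Muskat problem, in every dimension and for arbitrary viscosities. The self-similar profiles are first classified for every $n$: they are Laguerre diagrams, that is, solutions to a semi-discrete optimal transport problem. The profile is unique over a bed of dimension at least two, while over a line there may be an $(n-1)$-parameter family. Every global solution satisfying the Rayleigh-Taylor condition and every vanishing capillarity limit converges to a single profile, whatever the size and ordering of the initial layers. Under a non-degeneracy condition the non-symmetric profiles are stable, so that the asymmetry of the data can persist forever.
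\end{abstract}

\maketitle

\section{Introduction}

We describe the large time behavior of $n\ge2$ immiscible and incompressible fluids of finite volume which spread under gravity in a porous medium. The medium is the half-space $\Omega:=\R^N\times(0,\infty)$, $N\ge1$, with points $z=(x,y)$ and upward unit vector $e$, and the bed $[y=0]$ is impermeable. The fluids have densities $\rho_1>\dots>\rho_n>0$ and viscosities $\mu_i>0$, and the remaining space contains air at zero pressure. Let $s_i\in[0,1]$ be the saturation of the $i$-th fluid, $s_0:=1-s_1-\dots-s_n$ that of the air, and $P$ the pressure. Conservation of volume and Darcy's law give
\begin{equation}\label{M}
\p_ts_i+\dv j_i=0,\qquad \mu_ij_i=-s_i(\nabla P+\rho_ie),\qquad s_0P=0,
\end{equation}
with $j_i\cdot e=0$ on the bed. When the $s_i$ are characteristic functions, this is the multiphase Muskat problem with a free surface.

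\paragraph{\bf The multiphase Muskat problem}
The model goes back to \cite{Mu34}. It is parabolic as long as the Rayleigh-Taylor condition holds \cite{EMW}, but this condition may break down in finite time \cite{CCFGL}. We refer to \cite{Wa26} for global estimates with several interfaces. In the unstable regime the fluids mix, and relaxed or entropy formulations are used \cite{Ot99,Sz12,CFG}. We work with a class which contains the Rayleigh-Taylor stable solutions and is closed under the limit of vanishing capillarity. It provides a global solution for every initial configuration. The gradient flow structure of multiphase flows with capillarity is studied in \cite{CGM}.

For thin layers of thickness $f_i$, ordered by density, formal expansions \cite{WM00,EMM12,JM14} lead to the thin film Muskat system
\begin{equation}\label{TF}
\mu_i\p_tf_i=\dv\big(f_i\nabla(Af)_i\big),\qquad A_{ij}:=\min\{\rho_i,\rho_j\}.
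\end{equation}
Rigorous lubrication limits for one fluid with surface tension are found in \cite{GO03,MP12,BG22}.

\paragraph{\bf Self-similar solutions}
The closest earlier work concerns \eqref{TF} with two fluids. Lauren\c cot and Matioc \cite{LM17} classified the self-similar profiles for $N=1$ by solving several algebraic systems. They found one even profile and, for large viscosity contrasts, a curve of non-symmetric ones. They also proved that weak solutions to \eqref{TF} converge to a profile. For $N=2$, Ait Hammou Oulhaj, Canc\`es, Chainais-Hillairet, and Lauren\c cot \cite{ACCL} showed that the profile is unique and attracts weak solutions.

Our first result, Theorem~\ref{T1}, treats all $n$ and $N$ without case distinctions. Its source is a hidden convexity: along each ray, the potentials of a profile are convex functions of $|x|^2$. The layers are then the cells of a Laguerre diagram, which solves a semi-discrete optimal transport problem \cite{AHA}.

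\paragraph{\bf Large time behavior}
Our main result, Theorem~\ref{T2}, is that these profiles govern the full problem \eqref{M}: each solution converges to one of them. Three difficulties arise which are absent from \cite{LM17,ACCL}.

First, the layers need not be ordered, and a flat heavy layer on top of a light one dissipates no energy. We write the Rayleigh-Taylor condition as an entropy inequality and derive from it a quantitative stratification estimate. This use of a sign condition is in the spirit of Murat's lemma \cite{Mu81}.

Second, the rescaled energy used for the porous medium equation \cite{CT00} and for \eqref{TF} is not a Liapunov functional for \eqref{M}. We correct it with the help of a harmonic moment, a device going back to Richardson \cite{Ri72}.

Third, the proof in \cite{LM17} uses that an energy level contains at most two profiles, which cannot be expected when $n\ge3$. We show instead that the volume of a fluid passing from one side of the origin to the other is controlled by the dissipation. The convexity is used here again, at every small scale.

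\paragraph{\bf Symmetry breaking}
The simulations in \cite{LM17} suggest that each non-symmetric profile attracts some solutions to \eqref{TF}, although it does not minimize the energy. Theorem~\ref{T3} shows that, under a non-degeneracy condition, these profiles are stable for \eqref{M}. For two fluids the condition holds along the whole interior of the curve found in \cite{LM17}, and the profiles actually reached by \eqref{M} are dense in this curve.

We obtain no rate of convergence, we do not claim uniqueness of solutions, and Theorem~\ref{T3} reaches a prescribed profile only up to an arbitrarily small error.

\paragraph{\bf Outline}
Section~\ref{S2} introduces the solutions and states the results. The profiles are classified in Section~\ref{S3}. Section~\ref{S4} contains the a priori estimates and the proof of convergence, and Section~\ref{S5} the proof of stability. Solutions with positive capillarity are constructed in the Appendix.

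\section{Main results}\label{S2}

\subsection{Alternative formulations}
For $s\in\R^n$ we write $\rho(s):=\sum\rho_is_i$, $\mu(s):=\sum\mu_is_i$, and $|s|:=\sum|s_i|$. Sums run from $1$ to $n$ unless otherwise indicated, and $\rho_0=\mu_0:=0$. We fix volumes $m_1,\dots,m_n>0$ and set
\[
\cK:=\Big\{s\in L_1(\Omega,(1+|z|^2)dz;\R^n)\,:\, s_0,\dots,s_n\ge0,\ \int_\Omega s_i=m_i\Big\}.
\]
For $s\in\cK$ and $\nu\ge0$ let
\[
E(s):=\int_\Omega\rho(s)y,\qquad \cF_\nu(s):=E(s)+\nu\int_\Omega\sum_{i=0}^ns_i\ln s_i.
\]
As \eqref{M} is autonomous, we may prescribe the initial datum at a time $t_0\ge1$.

\begin{defn}\label{D}
Let $s^{in}\in\cK$ and $\nu\in[0,1]$. An \emph{entropy solution with capillarity $\nu$} is a map $s:[t_0,\infty)\to\cK$, weakly-$*$ continuous in $L_\infty$, with $s(t_0)=s^{in}$, together with $P\in L_{2,loc}([t_0,\infty);H^1(\Omega))$, such that:
\begin{itemize}
\item[$(i)$] If $\nu=0$, then $s_0P=0$. If $\nu>0$, then $P=-\nu\ln s_0$ and $\sqrt{s_i}\in L_{2,loc}([t_0,\infty);H^1(\Omega))$ for $i\ge1$.
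\item[$(ii)$] The fluxes given by $\mu_ij_i:=-\nu\nabla s_i-s_i(\nabla P+\rho_ie)$ satisfy $\p_ts_i+\dv j_i=0$ weakly, with no flux through the bed.
\item[$(iii)$] With $d:=\sum\mu_i|j_i|^2/s_i$, for $t_1=t_0$ and a.e.\ $t_1>t_0$, and for a.e.\ $t_2>t_1$,
\[
\cF_\nu(s(t_2))+\int_{t_1}^{t_2}\!\!\int_\Omega d\le\cF_\nu(s(t_1)).
\]
\item[$(iv)$] In the sense of distributions in $(t_0,\infty)\times\Omega$,
\[
\p_t\sum\mu_is_i\ln s_i+\dv\sum\mu_i(1+\ln s_i)j_i+\p_y\rho(s)\le-4\nu\sum_{i=0}^n|\nabla\sqrt{s_i}|^2 .
\]
\end{itemize}
The terms containing $\nu$ are absent when $\nu=0$. A \emph{generalized solution} to \eqref{M} is a map $s$ such that $s^k(t)\rightharpoonup s(t)$ weakly-$*$ for all $t$, where the $s^k$ are entropy solutions with datum $s^{in}$ and capillarities $\nu_k\ge0$, $\nu_k\to0$.
\end{defn}

Property $(i)$ gives $s_0\nabla P=-\nu\nabla s_0$. Hence, for every $\nu$,
\begin{equation}\label{sum}
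\nabla P+\rho(s)e=-\sum\mu_ij_i .
\end{equation}
If $\nu=0$ and the $s_i$ are characteristic functions, $(iv)$ therefore reads $\Delta P\ge0$. For smooth interfaces, this is the Rayleigh-Taylor sign condition on the jump of the normal derivative of $P$. The choice $\nu_k\equiv0$ being allowed, global sharp interface solutions which satisfy this condition and the energy inequality are generalized solutions.

Given $f\in[0,\infty)^n$, the \emph{stratified state} $\sigma[f]:(0,\infty)\to\R^n$ is defined by letting $\sigma_i[f]$ be the characteristic function of the $i$-th layer $(f_1+\dots+f_{i-1},f_1+\dots+f_i)$. Its hydrostatic pressure $\Pi[f](y):=\int_y^\infty\rho(\sigma[f])$ is convex in $y$. With $(Af)_0:=0$, we have
\begin{equation}\label{Leg}
\Pi[f](y)=\max_{0\le i\le n}\{(Af)_i-\rho_iy\},\qquad (Af)_i=\min_{y\ge0}\{\Pi[f](y)+\rho_iy\},
\end{equation}
and the index $i$ realizes the maximum in the $i$-th layer. If $f$ depends on $x$, we regard $\sigma[f]$ and $\Pi[f]$ as functions on $\Omega$.

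We set $\kappa:=1/(N+2)$ and $r:=\kappa|x|^2/2$, and introduce the self-similar variables
\begin{equation}\label{ssv}
S(\tau,x,y):=s\big(e^\tau,e^{\kappa\tau}x,e^{-N\kappa\tau}y\big),\qquad \tau\ge\tau_0:=\ln t_0 .
\end{equation}
The rescaled energy and the associated norm are
\[
\cL(S):=\int_\Omega\big(\rho(S)y+\mu(S)r\big),\qquad \|S\|_*:=\int_\Omega|S|\,(1+|x|^2+y).
\]
A \emph{profile} is a continuous function $F:\R^N\to[0,\infty)^n$ with $\int F_i=m_i$ such that each potential
\[
q_i:=(AF)_i+\mu_ir
\]
is locally constant on $[F_i>0]$. This is the condition under which $t^{-N\kappa}F(t^{-\kappa}x)$ is a self-similar solution to \eqref{TF} with no flux in the rescaled variables. For $n=2$ these are, up to normalization, the profiles of \cite{LM17,ACCL}.

Finally, for $Q\in\R^n$ we put
\begin{equation}\label{ell}
\ell_0:=0,\qquad \ell_i:=Q_i-\mu_ir-\rho_iy,\quad 1\le i\le n .
\end{equation}
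The $i$-th \emph{Laguerre cell} is the subset of $\Omega$ where $\ell_i>\ell_j$ for all $j\ne i$. We denote by $F_i^Q(x)$ the length of its section above $x$. The cells are stacked in the order of the densities. Hence they are the layers of $\sigma[F^Q]$, and $\Pi[F^Q]=\max_i\ell_i$.

\subsection{Main results}

\begin{thm}[Classification of self-similar profiles]\label{T1}
\
\begin{itemize}
\item[$(i)$] There is a unique $Q\in\R^n$ whose cells have volumes $m_1,\dots,m_n$. The function $F^Q$ is a profile, and $\sigma[F^Q]$ is the unique minimizer of $\cL$ in $\cK$.
\item[$(ii)$] If $N\ge2$, there is no other profile.
\item[$(iii)$] If $N=1$, the profiles are the functions with the prescribed volumes which equal $F^{Q^+}$ on $[0,\infty)$ and $F^{Q^-}$ on $(-\infty,0]$, for some $Q^\pm\in\R^n$ with $F^{Q^+}(0)=F^{Q^-}(0)$.
\item[$(iv)$] If $N=1$ and $(AF^Q(0))_i>Q_i$ for $k$ indices $i$, then $F^Q$ belongs to a $k$-parameter family of distinct profiles.
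\end{itemize}
\end{thm}

The value $k=n-1$ occurs. Indeed, take $\mu_i=\delta^i$ and $Q_i=\delta^{i/2}$ with $\delta$ small. The $i$-th cell is non-empty, as one sees at $r=\delta^{-i/2}/2$ and $y=0$. Moreover, $(AF^Q(0))_i\ge\rho_iQ_1/\rho_1>Q_i$ for $i\ge2$.

\begin{thm}[Convergence towards a profile]\label{T2}
For every $s^{in}\in\cK$ there is a generalized solution to \eqref{M}. For every generalized solution there is a profile $F$ such that
\[
\lim_{\tau\to\infty}\|S(\tau)-\sigma[F]\|_*=0 .
\]
\end{thm}

Thus, on the self-similar scale, the fluids separate, order themselves by density, and fill cells bounded by paraboloids, even when they are initially mixed or stacked in the wrong order. If $N\ge2$, the limit depends only on the volumes.

For $N=1$, we call a profile \emph{regular} if, for each $i$, either $F_i(0)>0$ or $q_i$ has a strict local maximum at $0$. The profiles near $F^Q$ in the above example are regular. By the formulas in \cite[Section~3]{LM17}, so are all interior points of the curve of profiles for two fluids.

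\begin{thm}[Stability of regular profiles]\label{T3}
Let $N=1$ and let $F$ be a regular profile. For every $\eta>0$ there is $\delta>0$ such that each generalized solution with
\[
t_0\ge\frac1\delta\qquad\text{and}\qquad\int_\Omega|S(\tau_0)-\sigma[F]|\,(1+|z|^2)\le\delta
\]
satisfies $\|S(\tau)-\sigma[F]\|_*\le\eta$ for all $\tau\ge\tau_0$. In particular, $F$ belongs to the closure of the set of profiles which occur as limits in Theorem~\ref{T2}.
\end{thm}

The condition on $t_0$ only means that the initial layers are wide and thin.

\section{Self-similar profiles}\label{S3}

\subsection{First properties}
With $\rho_{n+1}=\xi_{n+1}:=0$, we have
\[
f\cdot Af=\sum(\rho_i-\rho_{i+1})(f_1+\dots+f_i)^2,\qquad
\xi\cdot A^{-1}\xi=\sum\frac{(\xi_i-\xi_{i+1})^2}{\rho_i-\rho_{i+1}} .
\]
Thus $A^{-1}$ is positive definite with non-positive off-diagonal entries. It follows that the inverse of each of its principal submatrices has non-negative entries. This is the reason for the following convexity.

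\begin{lemma}\label{Lconv}
Let $\mu\in\R^n$ be arbitrary, let $I$ be an open interval, and let $g\in C(I;[0,\infty)^n)$. Assume that each $q_i(r):=(Ag(r))_i+\mu_ir$ is locally constant on $[g_i>0]$. Then each $q_i$ is convex, and $q_i'$ takes a.e.\ its values in a finite set $\mathcal V$ depending only on $A$ and $\mu$.
\end{lemma}

\begin{proof}
We prove convexity near $r_0\in I$ by induction on the cardinality of $Z:=\{i:g_i(r_0)=0\}$. Let $I'$ be an open interval containing $r_0$ on which $g_j>0$ for $j\notin Z$. The corresponding $q_j$ are constant on $I'$, which settles the case $Z=\emptyset$.

Otherwise, the identity $g=A^{-1}(q-\mu r)$ shows that $q_Z$ differs on $I'$ by an affine function from
\[
\phi:=\big((A^{-1})_{ZZ}\big)^{-1}g_Z\ge0 .
\]
The function $\phi$ vanishes on the closed set $X:=[g_Z=0]\ni r_0$. At a point of $I'\setminus X$ fewer components of $g$ vanish than at $r_0$, so each $\phi_i$ is locally convex there by induction. A non-negative convex function which vanishes at both ends of an interval is zero. Hence $\phi_i=0$ on the convex hull of $X$, and $\phi_i$ is non-negative and convex on either side of this hull. Therefore $\phi_i$ is convex on $I'$.

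In particular, $g$ is a.e.\ differentiable. At a point of differentiability let $J:=\{j:g_j>0\}$. Then $g_i'=0$ for $i\notin J$ and $q_J'=0$, so that $g_J'=-A_{JJ}^{-1}\mu_J$. This leaves finitely many values for $q'$.
\end{proof}

\begin{lemma}\label{Lray}
Let $F$ be a profile. If $N\ge2$, then $F$ is radial. For every $N$, along each ray from the origin the $q_i$ are convex functions of $r$ and $F=F^Q$, where $Q_i\ge0$ is the minimum of $q_i$ on that ray.
\end{lemma}

\begin{proof}
If $N\ge2$, apply Lemma~\ref{Lconv} with $\mu=0$ along a circle centered at the origin. The components of $AF$ are convex and periodic, hence constant.

Next apply Lemma~\ref{Lconv} along a ray. Since $q_i$ is convex and locally constant on $[F_i>0]$, it equals $Q_i$ there. By \eqref{Leg}, $\Pi[F]\ge\max_i\ell_i$. Equality holds in every layer of $\sigma[F]$ and above the layers. Hence $F=F^Q$.
\end{proof}

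\subsection{Classification}
Let $F$ be a profile. We write $Q_i(x)$ for the minimum of $q_i$ on the ray through $x$. This is a constant if $N\ge2$, and it equals a constant $Q_i^\pm$ for $\pm x>0$ if $N=1$. We define $\ell_i$ by \eqref{ell} with these functions. For $S\in\cK$ and $f:=\int_0^\infty S\,dy$, the duality gap is
\begin{equation}\label{gap}
\Lambda_F(S):=\int_\Omega\sum_{i=0}^nS_i\big(\Pi[F]-\ell_i\big)=\cL(S)-\cL(\sigma[F])-\sum\int_{\R^N}Q_i(f_i-F_i).
\end{equation}
The second expression follows from $\Pi[F]=\sum\sigma_i[F]\ell_i$.

\begin{lemma}\label{Lgap}
We have $0\le\Lambda_F(S)\le C\|S-\sigma[F]\|_*$. If $\Lambda_F(S^k)\to0$, then $\|S^k-\sigma[F]\|_*\to0$.
\end{lemma}

\begin{proof}
The bounds are read off from \eqref{gap}. The weight $\Pi[F]-\ell_i$ is positive a.e.\ outside the $i$-th cell. Since $\sum_{i=0}^nS^k_i=1$, we obtain $S^k\to\sigma[F]$ in $L_1$ on bounded sets. Outside a large ball, $\Pi[F]-\ell_i\ge c(1+|x|^2+y)$ for $i\ge1$.
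\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
$(i)$: The function $\Psi(Q):=\int_\Omega\max_i\ell_i$ is convex and $C^1$, and $\p_i\Psi$ is the volume of the $i$-th cell. Since $\Psi(Q)\ge c\max_i(Q_i)_+^{2+N/2}$ and $m_i>0$, the function $\Psi(Q)-m\cdot Q$ has a minimizer $Q$, whose cells have the required volumes. By \eqref{Leg}, $q_i=Q_i$ on $[F_i^Q>0]$, so $F^Q$ is a profile. The last term in \eqref{gap} vanishes for this profile, and $\sigma[F^Q]$ is the unique minimizer of $\cL$ by Lemma~\ref{Lgap}. The same applies to any vector whose cells have these volumes, and $F^Q$ determines $Q$. Hence $Q$ is unique.

$(ii)$--$(iii)$: These follow from Lemma~\ref{Lray} and $(i)$. Conversely, a function glued as in $(iii)$ is continuous, and $q_i$ is locally constant on its $i$-th positivity set.

$(iv)$: Let $Z$ be the set of these $k$ indices and let $\xi\in\R^n$ be small and supported in $Z$. Let $Q'$ minimize $\frac12\Psi(Q'+\xi)+\frac12\Psi(Q'-\xi)-m\cdot Q'$, and set $Q^\pm:=Q'\pm\xi$. The glued function has the required volumes, and $Q'\to Q$ as $\xi\to0$, by convexity and the uniqueness of $Q$.

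By \eqref{Leg}, at $x=0$ the functions $\ell_i$ with $i\in Z$ stay a fixed distance below $\max_j\ell_j$. This remains true for $Q^\pm$, so $F^{Q^+}(0)=F^{Q^-}(0)$. Finally, all cells are non-empty on both sides, so the profile determines $Q^+-Q^-=2\xi$.
\end{proof}

\section{Asymptotic behavior in self-similar variables}\label{S4}

\subsection{Generalized solutions}
We shall use the inequality
\begin{equation}\label{Poin}
\|v\|_2\le C(m)\|\nabla v\|_2\qquad\text{if }|[v\ne0]|\le m,
\end{equation}
which follows from Poincar\'e's inequality on cubes of volume $2m$. The stratification of the fluids rests on the next lemma.

\begin{lemma}\label{Lrig}
Let $\cC:=(0,1)^{N+2}$, with last variable $y$. Let $u:\cC\to[0,\rho_1]$ satisfy $\nabla u=-\fm e+\mathrm{Div}\,\mathbf B$, where $\fm\ge0$ is a measure and $\mathbf B$ is a matrix field with $\|\mathbf B\|_2\le\delta$. Then there is a non-increasing function $\bar u(y)$ with $\|u-\bar u\|_1\le C\delta^{1/2}$.
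\end{lemma}

\begin{proof}
We may assume that $h:=\delta^{1/2}\in(0,1/10)$, and we set $\cC_h:=(h,1-h)^{N+2}$. Test the last equation with a product of cut-off functions equal to one on $\cC_h$. This gives $\fm(\cC_h)\le C+C\delta/h\le C$.

Let $\eta_h$ be a radial mollifier supported in $B_h$, and set $K_h:=\nabla\Delta^{-1}(\delta_0-\eta_h)$. By Newton's theorem, $K_h$ is supported in $B_h$. Moreover, $\|K_h\|_1=Ch$, and $\nabla K_h$ has a bounded Fourier transform, uniformly in $h$. With $u_h:=\eta_h*u$ we have $u-u_h=\sum_lK_h^l*\p_lu$ in $\cC_{2h}$, whence
\[
\|u-u_h\|_{L_1(\cC_{2h})}\le C(h+\delta).
\]
The positive part of $\p_yu_h$ and all other first derivatives of $u_h$ are bounded by $C\delta/h$ in $L_1(\cC_{2h})$. By Poincar\'e's inequality, $u_h$ is within $C\delta/h$ in $L_1(\cC_{2h})$ of its average over the variables other than $y$. This average is uniformly within $C\delta/h$ of a non-increasing function with values in $[0,\rho_1]$. Since $|\cC\setminus\cC_{2h}|\le Ch$, the claim follows.
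\end{proof}

\begin{prop}\label{Pgen}
For every $s^{in}\in\cK$ there is a generalized solution. Every generalized solution $s$ takes its values in $\cK$, and there are fluxes $j_i$, a pressure $P\in L_{2,loc}([t_0,\infty);H^1(\Omega))$, and a measure $\cD$ with the following properties.
\begin{itemize}
\item[$(i)$] $\p_ts_i+\dv j_i=0$ with no flux through the bed, $s_0P=0$, and \eqref{sum} holds.
\item[$(ii)$] $\cD\ge\sum\mu_i|j_i|^2/s_i$, and $E(s(t_2))+\cD((t_1,t_2)\times\Omega)\le E(s(t_1))$ for all $t_0\le t_1<t_2$.
\item[$(iii)$] Let $\cC\subset(t_0,\infty)\times\Omega$ be an open cube with sides parallel to the axes and one face on the bed. There is $c\in[0,\infty)^n$, with $|c|$ at most the side of $\cC$, such that
\[
\int_\cC|s-\sigma[c]|\le C|\cC|^{3/4}\cD(\cC)^{1/4}.
\]
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1: uniform bounds.} Consider an entropy solution with capillarity $\nu$ and set $M_2:=\frac12\int\mu(s)|z|^2$. The continuity equations, tested with truncations of $|z|^2$, give $|M_2'|^2\le2M_2\int d$. For $\alpha\in[0,1]$ we have $|\alpha\ln\alpha|\le\alpha|z|+Ce^{-|z|/2}$, and $|s_0\ln s_0|\le|s|$. Thus
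\begin{equation}\label{FE}
|\cF_\nu(s)-E(s)|\le C\nu\big(1+M_2^{1/2}\big).
\end{equation}
Together with the energy inequality, this bounds $M_2$ and $\iint d$ on bounded time intervals, uniformly in $\nu$. By \eqref{sum}, $\nabla P$ is bounded in $L_2$. So is $P$, by \eqref{Poin} applied to $P$ if $\nu=0$ and to $(P-\nu\ln2)_+$ if $\nu>0$; note that $P\le C|s|$ where $s_0\ge1/2$. Finally, Definition~\ref{D}~$(iv)$ bounds $\nu\sum_{i=0}^n|\nabla\sqrt{s_i}|^2$ in $L_{1,loc}$.

Entropy solutions with $\nu>0$ exist by Proposition~\ref{PA}. They are equicontinuous in time for the weak-$*$ topology, which gives the existence of a generalized solution.

\textbf{Step 2: the limit.} Let $s^k$ be as in Definition~\ref{D}. Along a subsequence, $j_i^k$, $P^k$, and $d^k$ converge weakly to $j_i$, $P$, and $\cD$. The linear relations in $(i)$ pass to the limit. We have $|s_0^kP^k|\le\nu_k$. Also $s_0^kP^k\rightharpoonup s_0P$, since $s^k$ converges strongly in $L_2((H^1)')$ on bounded sets. Hence $s_0P=0$. Lower semicontinuity, \eqref{FE}, and the bound on $M_2$ give $(ii)$, first for a.e.\ times and then for all times, because $E(s(\cdot))$ is continuous.

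\textbf{Step 3: stratification.} For an entropy solution set
\[
\tilde d:=d+\sum_{i=0}^ns_i|\nabla P+\rho_ie|^2\le Cd+C\nu^2\sum_{i=0}^n|\nabla\sqrt{s_i}|^2 .
\]
By Step~1, $\limsup_k\int_{\cC'}\tilde d^k\le C\cD(\cC)$ for each cube $\cC'\Subset\cC$. For $0\le i,l\le n$,
\[
s_is_l(\rho_i-\rho_l)^2\le2s_i|\p_yP+\rho_i|^2+2s_l|\p_yP+\rho_l|^2,
\]
so that $\sum_{i=0}^ns_i(1-s_i)\le C\tilde d$. Consequently, $s_i\ln s_i$, $j_i$, and $(1+\ln s_i)j_i$ are bounded by $C\tilde d^{1/2}$.

We now express all derivatives of $\rho(s)$. The continuity equations give $\p_t\rho(s)$, the curl of \eqref{sum} gives $\nabla_x\rho(s)$, and Definition~\ref{D}~$(iv)$ gives $\p_y\rho(s)$ up to a non-negative measure. The result is
\[
\nabla_{t,z}\rho(s)=-\fm e+\mathrm{Div}\,\mathbf B,\qquad \fm\ge0,\quad|\mathbf B|\le C\tilde d^{1/2}.
\]
Apply Lemma~\ref{Lrig} on $\cC'$, after rescaling. Let $v(y)$ be the vertex of the simplex of saturations whose density is closest to $\bar u(y)$. Since $\bar u$ is non-increasing, $v$ is a stratified state $\sigma[c]$ on $\cC'$. The vertices have distinct densities, so
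\[
|s-v|\le C|\rho(s)-\bar u|+C\sum_{i=0}^ns_i(1-s_i).
\]
As $|s-v|\le2$, we obtain $\int_{\cC'}|s-\sigma[c]|\le C|\cC'|^{3/4}(\int_{\cC'}\tilde d)^{1/4}$. We let $k\to\infty$, along a subsequence for which $c$ converges, and then let $\cC'$ increase to $\cC$.
\end{proof}

\subsection{Estimates in self-similar variables}
Fix a generalized solution. We write $t=e^\tau$ and evaluate $P$ and the horizontal part $j_i^x$ of $j_i$ at the same point as $s$ in \eqref{ssv}. We then define
\begin{gather*}
\bar P:=t^{N\kappa}P,\quad R_i:=t^{(N+1)\kappa}j_i^x-\kappa xS_i,\quad f:=\int_0^\infty S\,dy,\quad J_i:=\int_0^\infty R_i\,dy,\\
\iota(\tau,x):=\sum\mu_i\int_0^\infty\frac{|R_i|^2}{S_i}\,dy,\qquad\cI(\tau):=\int_{\R^N}\iota\,dx,\\
\omega(\tau,x):=\int_0^\infty\Big((1+\rho_1)|S-\sigma[f]|+|\p_y\bar P+\rho(S)|\Big)dy .
\end{gather*}
Proposition~\ref{Pgen}~$(i)$ gives $S_0\bar P=0$ and
\begin{gather}
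\p_\tau f_i+\dv J_i=0,\qquad\nabla_x\bar P+\mu(S)\nabla r=-\sum\mu_iR_i,\label{RS}\\
|\bar P-\Pi[f]|\le\omega,\qquad\int_0^\infty|S-\sigma[f]|\,dy\le\omega .\label{om}
\end{gather}
We note that $|J_i|^2\le Cf_i\iota$. By the bathtub principle, $\int f\cdot Af\le2\cL(S)$.

\begin{prop}\label{Pss}
There are $a\in(0,1]$ and $C>0$, depending on the solution only through an upper bound for $\int|S(\tau_0)||z|^2$, such that the continuous function $\cL(\tau):=\cL(S(\tau))$ satisfies
\begin{equation}\label{Liap}
\cL(\tau_2)+\int_{\tau_1}^{\tau_2}\cI\le\cL(\tau_1)+Ce^{-a\tau_1},\qquad\tau_0\le\tau_1\le\tau_2,
\end{equation}
and, for $\tau\ge\tau_0$,
\begin{equation}\label{err}
\int_\tau^{\tau+1}\Big(\|\omega\|_1+\|\p_y\bar P+\rho(S)\|_2+\Big|\int_\Omega\bar P-E(S)\Big|\Big)\le Ce^{-a\tau}.
\end{equation}
\end{prop}

\begin{proof}
We work in the original variables and set $E:=E(s(t))$ and
\[
M:=\frac12\int\mu(s)|x|^2,\qquad Y:=\frac12\int\mu(s)y^2,\qquad D:=\sum\mu_i\int\frac{|j_i|^2}{s_i}.
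\]
The functions $E$, $M$, and $Y$ are locally absolutely continuous, and $E'\le-D$. Initially, $E\le Ct_0^{-N\kappa}$, $M\le Ct_0^{2\kappa}$, and $Y\le C$. The continuity equations and \eqref{sum} give $M'=N\int P$ and $Y'=\int P-E$. The harmonic moment $W:=M-NY$ thus satisfies
\begin{equation}\label{W}
W'=\sum\mu_i\int j_i\cdot(x,-Ny)=NE .
\end{equation}

\textbf{Step 1: the vertical moment.} Multiplying the last component of \eqref{sum} by $\min\{y,1\}$, we find $\int_{[y<1]}P\le E+C(ED)^{1/2}$. The measure $m$ of $[y>1,\,P\ne0]$ is at most $E/\rho_n$. With $\beta:=1/(N+1)$, the inequalities of H\"older and Sobolev yield
\[
\int_{[y>1]}|P|\le Cm^\beta\int_{[y>1]}|\nabla P|\le Cm^\beta\big(m+(mD)^{1/2}\big).
\]
Therefore $Y'\le CE^{1+\beta}+C(ED)^{1/2}$. Setting $G:=t_0^{2\kappa}+\int_{t_0}^tE$ and using $\int D\le C$, we obtain
\begin{equation}\label{Y}
Y\le C\int_{t_0}^tE^{1+\beta}+CG^{1/2}.
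\end{equation}

\textbf{Step 2: a rough decay.} By \eqref{W} and \eqref{Y}, $M+Y\le CG$. The Cauchy-Schwarz inequality in \eqref{W} then gives $E^2\le CGD$. Hence $EG^b$ is non-increasing for some $b\in(0,1/2]$, and thus bounded by $C$. Since $tE\le CG$, we get $E\le Ct^{-b/(1+b)}$.

Let $H(t):=1+\sup_{t_0\le t'\le t}t'^{N\kappa}E(t')$. As $N\kappa+2\kappa=1$, we have $G\le CHt^{2\kappa}$, and \eqref{Y} gives
\begin{equation}\label{Y2}
Y\le CHt^{2\kappa-a},\qquad a:=\min\{\kappa,\beta b/(1+b)\}.
\end{equation}

\textbf{Step 3: the Liapunov functional.} By \eqref{W},
\[
\cI\le t^{1+N\kappa}\sum\mu_i\int\frac1{s_i}\Big|j_i-\frac\kappa ts_i(x,-Ny)\Big|^2
=t^{N\kappa}\Big(tD-2N\kappa E+\frac{2\kappa^2}t(M+N^2Y)\Big).
\]
Using \eqref{W} once more, we deduce that
\begin{equation}\label{Lt}
t\frac d{dt}\big(t^{N\kappa}E+\kappa t^{-2\kappa}W\big)\le-\cI+2N(N+1)\kappa^2t^{-2\kappa}Y .
\end{equation}
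Since $W\ge W(t_0)\ge-C$, \eqref{Y2} and \eqref{Lt} give $H(t)\le C+C\int_{t_0}^tH(t')t'^{-1-a}dt'$. By Gronwall's lemma $H\le C$, so that
\[
E\le Ct^{-N\kappa},\qquad M\le Ct^{2\kappa},\qquad Y\le Ct^{2\kappa-a}.
\]
As $\cL=t^{N\kappa}E+\kappa t^{-2\kappa}M$, \eqref{Liap} follows from \eqref{Lt}.

\textbf{Step 4: the errors.} Let $T:=e^\tau$ and $L:=T^{1/(3N+7)}$. Up to a null set, cover $(T,eT)\times B_{LT^\kappa}\times(0,LT^{-N\kappa})$ by disjoint cubes of side $LT^{-N\kappa}$ resting on the bed and contained in $[t>T]$. Their total volume is at most $CTL^{N+1}$, and their total $\cD$-measure is at most $E(T)\le C$. By Proposition~\ref{Pgen}~$(iii)$ and H\"older's inequality,
\[
\sum_\cC\int_\cC|s-\sigma[c_\cC]|\le C(TL^{N+1})^{3/4}=CT/L .
\]
By the bounds on $E$ and $M$, at each time in $(T,eT)$ the volume of fluid outside the cubes is at most $C/L$. On a vertical line we have $|\int s\,dy-c|\le\int|s-\sigma[c]|\,dy$, and $\sigma$ is Lipschitz with values in $L_1(0,\infty)$. The change of variables \eqref{ssv} preserves volumes, and we conclude that
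\[
\int_\tau^{\tau+1}\|S-\sigma[f]\|_1\le C/L .
\]
Finally, the $L_1$ and $L_2$ norms of $\p_y\bar P+\rho(S)$ are at most $CD^{1/2}$, and
\[
\Big|\int\bar P-E(S)\Big|=t^{N\kappa}|Y'|\le t^{N\kappa}(2YD)^{1/2}.
\]
Since $\int_T^\infty D\le CT^{-N\kappa}$, we arrive at \eqref{err} after decreasing $a$.
\end{proof}

In particular, $\cL(\tau)$ has a limit $\cL_\infty$, the functions $\cI$ and $\|\omega\|_1$ are integrable on $(\tau_0,\infty)$, and $f$ is bounded in $L_2(\R^N)$.

The pressure also controls the oscillation of $f$. Suppose that \eqref{om} holds at $x$ and $x'$, and that $|\bar P(x,y)-\bar P(x',y)|\le\alpha+\beta(y)$ for a constant $\alpha$ and a function $\beta$. Then
\begin{equation}\label{mod}
|f(x)-f(x')|\le C\big(\omega(x)+\omega(x')+\alpha+\|\beta\|_2^{2/3}\big).
\end{equation}
Indeed, $u:=\Pi[f(x)]-\Pi[f(x')]$ is $\rho_1$-Lipschitz, and $\delta:=\|u\|_\infty\ge c|f(x)-f(x')|$ by \eqref{Leg}. If $\delta\ge4(\omega(x)+\omega(x')+\alpha)$, then $\beta\ge\delta/4$ on an interval of length $\delta/(2\rho_1)$.

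\subsection{Convergence}

\begin{lemma}\label{Lclus}
There are times $\tau_k\to\infty$ and a profile $F$ such that $\cL_\infty=\cL(\sigma[F])$ and $\Lambda_F(S(\tau_k))\to0$.
\end{lemma}

\begin{proof}
Choose $\tau_k\to\infty$ along which $\cI$ and the integrand in \eqref{err} tend to zero. We use the index $k$ for the values at $\tau_k$. By \eqref{RS} and \eqref{Poin}, $(\bar P^k)$ is bounded in $H^1(\Omega)$. For each ball $B$, \eqref{mod} with $\alpha=0$ gives
\[
\int_B|f^k(x+h)-f^k(x)|\,dx\le C\|\omega^k\|_1+C_B|h|^{2/3}.
\]
The second moments being bounded, a subsequence of $(f^k)$ converges in $L_1$ to some $F$ with the prescribed volumes. By \eqref{om}, $S^k\to\sigma[F]$ in $L_1$ and $\bar P^k\rightharpoonup\Pi[F]$ in $H^1$. Then \eqref{RS} gives
\begin{equation}\label{stat}
\nabla_x\Pi[F]=-\mu(\sigma[F])\nabla r .
\end{equation}
Thus $\Pi[F]$ is locally Lipschitz in $x$, uniformly in $y$, and $F$ is locally Lipschitz by \eqref{Leg}. Reading \eqref{stat} in a small box inside the $i$-th layer shows that $q_i$ is locally constant on $[F_i>0]$. Hence $F$ is a profile.

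The set $[\bar P^k\ne0,\,|z|>L]$ has measure at most $C/L$. Therefore $\int\bar P^k\to\int\Pi[F]=E(\sigma[F])$, and so $E(S^k)\to E(\sigma[F])$. Multiplying the second equation in \eqref{RS} by $x$ gives
\[
N\int\bar P^k=2\int\mu(S^k)r+O\big(\cI(\tau_k)^{1/2}\big),
\]
while \eqref{stat} gives $N\int\Pi[F]=2\int\mu(\sigma[F])r$. Consequently $\cL(S^k)\to\cL(\sigma[F])$, and we conclude with \eqref{gap}.
\end{proof}

For $N=1$ we must still exclude a slow drift along the family of profiles. The next lemma shows that a film lying on a slope of its potential dissipates energy in proportion to its volume. Its mirror image under $x\mapsto-x$ holds as well.

\begin{lemma}\label{Lfilm}
Let $N=1$ and let $F$ be a profile whose potential $q_i$ is strictly decreasing on $[0,2x_*]$. There is $\eta_0>0$ such that, for each $x_0\in(0,x_*)$,
\[
\int_{x_0}^{x_*}f_i\,dx\le C(x_0)\big(\cI+\|\omega\|_1\big)
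\]
at almost every time at which $\|f-F\|_1\le\eta_0$.
\end{lemma}

\begin{proof}
We use $r$ as the variable on $x>0$ and set $r_*:=r(x_*)$ and $I:=(r(x_0),4r_*)$. By \eqref{RS},
\begin{equation}\label{Pr}
\p_r\bar P=-\mu(S)-\varepsilon,\qquad\varepsilon:=\frac1{\kappa x}\sum\mu_jR_j .
\end{equation}
The function $\fd:=\omega+\int\varepsilon^2dy$ satisfies $\int_I\fd\,dr\le C(x_0)(\cI+\|\omega\|_1)$. By \eqref{mod}, there is $C_1$ depending only on the densities and viscosities such that
\begin{equation}\label{mod1}
|f(r)-f(r')|\le C_1\Big(\omega(r)+\omega(r')+|r-r'|+\Big|(r-r')\int_{r'}^r\fd\Big|^{1/3}\Big).
\end{equation}
Let $u:=(Af)_i+\mu_ir$. Given $r_0$, we measure the slope of $u$ at the scale $\ell$ by
\[
\theta(\ell):=\frac{16}{3\ell}\int_{1/2}^1\big(u(r_0+\xi\ell)-u(r_0+\xi\ell/2)\big)\,d\xi .
\]
If $u$ is affine, $\theta$ is its slope. If $u$ is convex, then $\theta(2\ell)\ge\theta(\ell)$, with equality only if $u$ is affine on $(r_0+\ell/4,r_0+2\ell)$. Let $-2\gamma$ be the largest negative element of the set $\mathcal V$ from Lemma~\ref{Lconv}.

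\textbf{Step 1: one scale.} We claim that there is $\delta>0$, depending only on the densities and viscosities, with the following property. If $\int_{r_0}^{r_0+2\ell}\fd\le\delta\ell^2$ and
\begin{equation}\label{alt}
\text{either}\quad\theta(\ell)\ge-\gamma\quad\text{or}\quad f_i(r_0)\ge C_1\big(\omega(r_0)+3\ell\big),
\end{equation}
then $\theta(2\ell)\ge-\gamma$.

Only \eqref{om} and \eqref{Pr} will be used. They are preserved when $r$ is translated and when $r$, $y$, $\bar P$, $f$, and $\omega$ are divided by $\ell$. If the claim fails, there is thus a sequence of counterexamples with $r_0=0$, $\ell=1$, and $\delta_k\to0$. The sets $G_k:=\{r\in(0,2):\omega^k\le\delta_k^{1/2}\}$ satisfy $|G_k|\to2$. Pick $r_k\in G_k$. By \eqref{mod1}, along a subsequence $f^k-f^k(r_k)$ converges to a Lipschitz function $w$ with $|w|\le2C_1$, in $L_1(0,2)$ and uniformly on $G_k$. Some layers may become infinitely thick, so we define
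\[
g_j:=w_j+\lim_{k\to\infty}\min\{f_j^k(r_k),3C_1\}\ge0 .
\]
Then $f^k_j\ge g_j-o(1)$ on $G_k$.

Near a point where $g_j>0$ there are an interval $I'$ and intervals $Y_k\subset(0,\infty)$ of fixed length such that $Y_k$ lies in the $j$-th layer of $\sigma[f^k(r)]$ for all $r\in I'\cap G_k$. Let $b_k(r)$ be the mean value of $\bar P^k+\rho_jy+\mu_jr$ over $Y_k$. By \eqref{om} and \eqref{Pr}, $b_k'\to0$ in $L_1(I')$ and $|b_k-(Af^k)_j-\mu_jr|\le\omega^k$ on $I'\cap G_k$. Hence $(Ag)_j+\mu_jr$ is constant on $I'$.

By Lemma~\ref{Lconv}, $(Ag)_i+\mu_ir$ is convex with slopes in $\mathcal V$. Up to constants it is the $L_1$-limit of $u^k$, so it satisfies $\theta(2)\le-\gamma$. In the first case of \eqref{alt} we also have $\theta(1)\ge-\gamma$. The limit is then affine on $(1/4,2)$ with slope $-\gamma\notin\mathcal V$, which is impossible. In the second case, \eqref{mod1} gives $g_i\ge C_1$ on $(0,2)$. The limit is then constant and $\theta(2)=0$, again a contradiction.

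\textbf{Step 2: all scales.} We may assume that $\int_I\fd\le\delta r_*^2$, the lemma being trivial otherwise. Let $X$ be the set of $r_0\in(r(x_0),r_*)$ at which \eqref{om} holds and $f_i>2C_1\omega$. On the rest of this interval, the integral of $f_i$ is at most $2C_1\int_I\fd$.

Fix $r_0\in X$. The slopes of $q_i$ are at most $-2\gamma$ on $(0,4r_*)$, and $\theta(2r_*)$ involves only $r\in[r_*/2,3r_*]$. Thus $\theta(2r_*)<-\gamma$ if $\eta_0$ is small, independently of $x_0$. Among the numbers $2^{-k}r_*$, $k\ge0$, let $\ell_0$ be the largest with $6C_1\ell_0\le f_i(r_0)$. The second condition in \eqref{alt} holds for $\ell_0$. Iterating Step~1, we see that one of these numbers $\ell\in[\ell_0,r_*]$ satisfies
\[
\int_{r_0}^{r_0+2\ell}\fd>\delta\ell^2 .
\]
Necessarily $\ell<r_*$. Hence $\ell_0<r_*$, and $f_i(r_0)\le12C_1\ell$.

By Vitali's lemma, there is a disjoint family of these intervals $[r_0,r_0+2\ell]$ such that each of them meets a member of the family which is at least half as long. Summing over this family gives
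\[
\int_Xf_i\,dr\le C\sum\ell^2\le C\int_I\fd . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Existence was shown in Proposition~\ref{Pgen}. Let $F$ and $\tau_k$ be given by Lemma~\ref{Lclus}, and set $\Lambda(\tau):=\Lambda_F(S(\tau))$. By Lemma~\ref{Lgap}, it suffices to prove that $\Lambda(\tau)\to0$. If $N\ge2$, this is clear, since $\Lambda=\cL-\cL_\infty$. If $N=1$, then
\[
\Lambda=\cL-\cL_\infty-\sum(Q_i^+-Q_i^-)\int_0^\infty(f_i-F_i)\,dx ,
\]
and $\Lambda$ is continuous.

Consider an index with $Q_i^+<Q_i^-$, the opposite case being symmetric. Then $q_i(0)>Q_i^+$. By convexity in $r$, $q_i$ is strictly decreasing on some interval $[0,2x_*]$, and Lemma~\ref{Lfilm} applies. By Lemma~\ref{Lgap}, there is $\delta_0>0$ such that $\Lambda\le\delta_0$ implies $\|f-F\|_1\le\eta_0$, for all these indices.

Let $x_0<x_*/2$, and let $\chi$ be a smooth non-decreasing function equal to $0$ for $x\le x_0$ and to $1$ for $x\ge2x_0$. While $\Lambda\le\delta_0$, \eqref{RS} and Lemma~\ref{Lfilm} give
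\[
\Big|\frac d{d\tau}\int\chi f_i\Big|\le C(x_0)\,\cI^{1/2}\Big(\int_{x_0}^{x_*}f_i\Big)^{1/2}\le C(x_0)\big(\cI+\|\omega\|_1\big).
\]
Moreover, $|\int\chi f_i-\int_0^\infty f_i|\le Cx_0^{1/2}$, since $f$ is bounded in $L_2$. Hence, as long as $\Lambda\le\delta_0$ on $[\tau_k,\tau]$,
\[
\Lambda(\tau)\le\Lambda(\tau_k)+|\cL(\tau)-\cL(\tau_k)|+Cx_0^{1/2}+C(x_0)\int_{\tau_k}^\infty\big(\cI+\|\omega\|_1\big).
\]
If we take first $x_0$ small and then $k$ large, the right-hand side is smaller than any given $\delta\in(0,\delta_0)$. By continuity, $\Lambda\le\delta$ on $[\tau_k,\infty)$.
\end{proof}

\section{Stability of regular profiles}\label{S5}

Let $N=1$ and let $F$ be regular. Set $Z:=\{i:F_i(0)=0\}$, and let $B$ be the set of the other indices in $\{1,\dots,n\}$. Near the origin, $F_Z=0$ and $q_B$ is constant. Consequently, for $i\in Z$ and $|x|\le2x_*$ with $x_*$ small,
\begin{equation}\label{ci}
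q_i=q_i(0)-c_ir,\qquad c_i:=A_{iB}A_{BB}^{-1}\mu_B-\mu_i>0 .
\end{equation}
For $j\in B$, fix an interval $Y_j$ whose closure lies inside the $j$-th layer of $\sigma[F(x)]$ for all $|x|\le2x_*$, decreasing $x_*$ if necessary. We set
\[
I:=\{x_*/2<|x|<x_*\},\qquad\lambda:=\big(\|\omega\|_1+e^{-\tau}\big)^{1/2}.
\]
The next lemma says that the thin films on $I$ drain away from the origin.

\begin{lemma}\label{Lflux}
For every small $\eta_1>0$ there is $\eta_0>0$ with the following property. At almost every time at which $\|f-F\|_1+\lambda\le\eta_0$ and $\cI\le1$, there is $\Gamma\in H^1(I)$ such that
\[
\int_I|\Gamma|+\int_I\Big|\Gamma'+\sum_{i\in Z}\big(\mu_iJ_i-\kappa xc_if_i\big)\Big|\le C\eta_1^{1/2}\cI+C\lambda^{1/4},
\]
where $C$ does not depend on $\eta_1$.
\end{lemma}

\begin{proof}
Call $x$ \emph{good} if \eqref{om} holds at $x$ and $\omega(x)\le\lambda$. The other points form a set of measure at most $\lambda$. Let $x\in I$ be good and let $h\ge2\lambda$ be small. There is a good point $x'$ with $|x-x'|\le h$ and $|f(x')-F(x')|\le2\eta_0/h$. By \eqref{mod1},
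\[
|f(x)-F(x)|\le C\big(\lambda+h^{1/3}+\eta_0/h\big).
\]
Choosing $h$ and then $\eta_0$, we have $|f-F|\le\eta_1$ at all good points of $I$. There, $Y_j$ lies in the $j$-th layer of $\sigma[f]$.

For $j\in B$, let $b_j(x)$ be the mean value of $\bar P+\rho_jy$ over $Y_j$, and let $b_0:=0$. Fix $y_1>1+\max|F|$ and define
\[
\tilde P:=\max_{j\in B\cup\{0\}}\{b_j-\rho_jy\},\qquad\Gamma:=\int_0^{y_1}\big(\bar P-\tilde P-3\lambda\big)_+\,dy .
\]
With $\Theta(x):=\{y<y_1:\bar P-\tilde P>3\lambda\}$, we have
\[
\Gamma'=\int_\Theta\big(\p_x\bar P-\p_x\tilde P\big)\,dy .
\]
By \eqref{RS}, $|\Gamma'|\le C(1+\iota^{1/2})$ a.e.\ in $I$.

Let $x\in I$ be good. By \eqref{om} and \eqref{RS},
\[
|b_j-(Af)_j|\le\lambda,\qquad b_j'=-\kappa\mu_jx+O(\lambda+\iota^{1/2}).
\]
The function $\max_{j\in B\cup\{0\}}\{(Af)_j-\rho_jy\}$ is the pressure $\Pi[\tilde f]$ of a state with $\tilde f_Z=0$ and $(A\tilde f)_B=(Af)_B$, that is,
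\[
\tilde f_B=f_B+A_{BB}^{-1}A_{BZ}f_Z .
\]
The difference $T:=\Pi[f]-\Pi[\tilde f]\ge0$ vanishes outside the union $L_Z$ of the layers of $\sigma[f]$ with index in $Z$. On $L_Z$ it is piecewise affine, with slopes bounded away from zero. Since $|\bar P-\tilde P-T|\le2\lambda$, it follows that
\[
\Theta\subset L_Z,\qquad|L_Z\setminus\Theta|\le C\lambda,\qquad\Gamma\le\int T\,dy\le C|f_Z|^2 .
\]
By \eqref{om}, $\int_\Theta S_j\le C\lambda$ for $j\in B$, and $\int_{(0,\infty)\setminus\Theta}S_i\le C\lambda$ for $i\in Z$. So \eqref{RS} and the Cauchy-Schwarz inequality give
\[
\int_\Theta\p_x\bar P=-\sum_{i\in Z}\mu_i(\kappa xf_i+J_i)+O\big(\lambda^{1/2}(1+\iota^{1/2})\big).
\]
The part of $\Theta$ where the index $j\in B$ realizes the maximum in $\tilde P$ has measure $\tilde f_j-f_j+O(\lambda)$. By \eqref{ci}, $\mu_B\cdot(\tilde f_B-f_B)=\sum_{i\in Z}(\mu_i+c_i)f_i$. Hence
\[
\int_\Theta\p_x\tilde P=-\kappa x\sum_{i\in Z}(\mu_i+c_i)f_i+O\big(|f_Z|\iota^{1/2}+\lambda(1+\iota^{1/2})\big).
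\]
As $|f_Z|\le\eta_1$ at good points, their contribution to the two integrals in the statement is at most
\[
C\eta_1^{1/2}\Big(\int_I|f_Z|+\cI\Big)+C\lambda^{1/2}.
\]
By Lemma~\ref{Lfilm}, $\int_I|f_Z|\le C(\cI+\lambda^2)$.

Finally, $\Gamma$ is bounded on $I$, because it is bounded at good points and $\|\Gamma'\|_1\le C$. The remaining points thus contribute at most the integral of $C(1+\iota^{1/2}+|f|+|f|^{1/2}\iota^{1/2})$ over a set of measure $\lambda$. Since $f$ and $\iota^{1/2}$ are bounded in $L_2$, this is at most $C\lambda^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
For $\delta\le1$, the constants in Proposition~\ref{Pss} depend only on $F$ and the parameters. Let $\chi\ge0$ be smooth, even, and non-increasing in $|x|$, with $\chi=1$ near $[-x_*/2,x_*/2]$ and support in $(-x_*,x_*)$. For $K>0$ define the continuous function
\[
\tilde\Lambda:=\Lambda_F(S)+\sum_{i\in Z}\int(Q_i+K\mu_i)\chi f_i\,dx .
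\]
Since $Q_i\ge0$ and $\chi F_Z=0$, we have $\Lambda_F(S)\le\tilde\Lambda\le C\|S-\sigma[F]\|_*$. For $j\in B$ we have $Q_j^+=Q_j^-$. Therefore \eqref{gap} and \eqref{RS} give
\[
\frac d{d\tau}(\tilde\Lambda-\cL)=\sum_{i\in Z}\int(Q_i+K\mu_i)\chi'J_i\,dx=:\mathcal R .
\]
We claim that, for suitable $K$ and $\eta_0$,
\begin{equation}\label{Rb}
\mathcal R\le\tfrac12\cI+C\lambda^{1/4}\qquad\text{whenever }\|f-F\|_1\le\eta_0/2 .
\end{equation}

Suppose first that Lemma~\ref{Lflux} applies. By Young's inequality,
\[
\sum_{i\in Z}\int Q_i\chi'J_i\le\tfrac14\cI+C_0\int|\chi'||f_Z| .
\]
We have $x\chi'\le-x_*|\chi'|/2$ and $c_i>0$. Integrating the term with $\Gamma'$ by parts, we get
\[
K\sum_{i\in Z}\int\chi'\mu_iJ_i\le-Kc\int|\chi'||f_Z|+CK\big(\eta_1^{1/2}\cI+\lambda^{1/4}\big).
\]
We choose $K=C_0/c$ and then $\eta_1$ small, and obtain \eqref{Rb}.

In the remaining cases we use
\[
\mathcal R\le C\Big(\cI\int_I|f_Z|\Big)^{1/2}\le C(\eta_0\cI)^{1/2}.
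\]
If $\cI>1$, this is at most $\cI/2$ for $\eta_0$ small. If $\cI\le1$ and $\lambda>\eta_0/2$, it is at most $C\lambda^{1/4}$. This proves \eqref{Rb}.

By Lemma~\ref{Lgap}, there is $\delta_0>0$ such that $\tilde\Lambda\le\delta_0$ implies $\|S-\sigma[F]\|_*\le\min\{\eta,\eta_0/2\}$. By \eqref{err} and H\"older's inequality on unit intervals, $\int_{\tau_0}^\infty\lambda^{1/4}\le Ce^{-a\tau_0/8}$. As long as $\tilde\Lambda\le\delta_0$, we thus infer from \eqref{Liap} and \eqref{Rb} that
\[
\tilde\Lambda(\tau)\le\tilde\Lambda(\tau_0)+Ct_0^{-a/8}\le C\big(\delta+\delta^{a/8}\big).
\]
If $\delta$ is small, the right-hand side is less than $\delta_0$, and the bound holds for all $\tau\ge\tau_0$ by continuity. For the last assertion, take $S(\tau_0)=\sigma[F]$ with $t_0$ large and apply Theorem~\ref{T2}.
\end{proof}

\appendix
\section{Solvability of the problem with capillarity}

The construction uses entropy variables, as in \cite{Ju15}.

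\begin{prop}\label{PA}
For $\nu\in(0,1]$ and $s^{in}\in\cK$ there is an entropy solution with capillarity $\nu$.
\end{prop}

\begin{proof}
For $L$ large let $\Omega_L:=(-L,L)^N\times(0,L)$, $h:=1/L$, and $\delta:=L^{-N-4}$. The Legendre transform of the integrand of $\cF_\nu$ is
\[
\phi(w,y):=\nu\ln\Big(1+\sum e^{(w_i-\rho_iy)/\nu}\Big),
\]
and $\nabla_w\phi$ takes its values in the open simplex. Starting from the restriction $s^0$ of $s^{in}$ to $\Omega_L$, we define $s^{k+1}:=\nabla_w\phi(w,y)$, where $w\in H^1(\Omega_L;\R^n)$ solves
\begin{equation}\label{sch}
s_i^{k+1}-s_i^k+h\dv j_i=0,\qquad\mu_ij_i=-(s_i^{k+1}+\delta)\nabla w_i,
\end{equation}
with no flux through $\p\Omega_L$.

To solve \eqref{sch}, fix a measurable function $\bar s$ with values in the simplex and minimize
\[
\int_{\Omega_L}\Big(\phi(w,y)-s^k\cdot w+\frac h2\sum\frac{\bar s_i+\delta}{\mu_i}|\nabla w_i|^2\Big).
\]
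The mean value of $s^k$ is that of $s^0$ and lies in the open simplex. So this strictly convex functional is coercive in $H^1$, uniformly in $\bar s$. The map sending $\bar s$ to $\nabla_w\phi(w,y)$ is then continuous and compact in $L_2$, and Schauder's theorem provides a fixed point.

Testing \eqref{sch} with $w$ and using convexity, we obtain
\[
\cF_\nu(s^{k+1})+h\sum\mu_i\int_{\Omega_L}\frac{|j_i|^2}{s_i^{k+1}+\delta}\le\cF_\nu(s^k).
\]
We also test with $\mu_i|z|^2$ and use $\delta\int_{\Omega_L}|z|^2\le C$ and \eqref{FE}. This bounds the second moments and the total dissipation on bounded time intervals, uniformly in $L$.

For $s=s^{k+1}$ and $P:=-\nu\ln s_0$ we have
\[
\nabla w_i=\nu\nabla\ln s_i+\nabla P+\rho_ie,\qquad\sum s_i\nabla w_i=\nabla P+\rho(s)e .
\]
The second identity bounds $\nabla P$ in $L_2$ in space and time, and the first then bounds $\nabla\sqrt{s_i}$. The pressure is bounded in $L_2$ as in the proof of Proposition~\ref{Pgen}, and $\delta\nabla w\to0$ in $L_2$.

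On bounded sets, the piecewise constant interpolants of $(s^k)$ are bounded in $L_2(H^1)$ and their discrete time derivatives in $L_2((H^1)')$. By the discrete Aubin-Lions lemma \cite[Theorem~1]{DJ12}, such a family is relatively compact in $L_2(L_2)$. A subsequence thus converges a.e.\ as $L\to\infty$. By the moment bound, $\cF_\nu$ converges at almost every time. The limit satisfies $(i)$--$(iii)$ of Definition~\ref{D}.

Finally, apply the chain rule to $(s_i+\alpha)\ln(s_i+\alpha)$ and let $\alpha\to0$, using that $|j_i||\nabla s_i|/s_i$ is integrable. This gives
\[
\p_t(s_i\ln s_i)+\dv\big((1+\ln s_i)j_i\big)=\frac{j_i\cdot\nabla s_i}{s_i}.
\]
We multiply by $\mu_i$, sum over $i$, and use $\nabla s_0\cdot\nabla P=-4\nu|\nabla\sqrt{s_0}|^2$. This gives $(iv)$ with equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCL}
{\sc A.~Ait Hammou Oulhaj, C.~Canc\`es, C.~Chainais-Hillairet, and Ph.~Lauren\c cot}, {\em Large time behavior of a two phase extension of the porous medium equation}, Interfaces Free Bound., 21 (2019), pp.~199--229.

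\bibitem{AHA}
{\sc F.~Aurenhammer, F.~Hoffmann, and B.~Aronov}, {\em Minkowski-type theorems and least-squares clustering}, Algorithmica, 20 (1998), pp.~61--76.

\bibitem{BG22}
{\sc E.~Bocchi and F.~Gancedo}, {\em Rigorous thin film approximations of the one-phase unstable Muskat problem}, arXiv:2201.06015.

\bibitem{CGM}
{\sc C.~Canc\`es, T.~O. Gallou\"et, and L.~Monsaingeon}, {\em Incompressible immiscible multiphase flows in porous media: a variational approach}, Anal. PDE, 10 (2017), pp.~1845--1876.

\bibitem{CT00}
{\sc J.~A. Carrillo and G.~Toscani}, {\em Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity}, Indiana Univ. Math. J., 49 (2000), pp.~113--142.

\bibitem{CCFGL}
{\sc \'A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo, and M.~L\'opez-Fern\'andez}, {\em Rayleigh-Taylor breakdown for the Muskat problem with applications to water waves}, Ann. of Math. (2), 175 (2012), pp.~909--948.

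\bibitem{CFG}
{\sc \'A.~Castro, D.~Faraco, and B.~Gebhard}, {\em Entropy solutions to macroscopic IPM}, arXiv:2309.03637.

\bibitem{DJ12}
{\sc M.~Dreher and A.~J\"ungel}, {\em Compact families of piecewise constant functions in $L^p(0,T;B)$}, Nonlinear Anal., 75 (2012), pp.~3072--3077.

\bibitem{EMM12}
{\sc J.~Escher, A.-V. Matioc, and B.-V. Matioc}, {\em Modelling and analysis of the Muskat problem for thin fluid layers}, J. Math. Fluid Mech., 14 (2012), pp.~267--277.

\bibitem{EMW}
{\sc J.~Escher, B.-V. Matioc, and C.~Walker}, {\em The domain of parabolicity for the Muskat problem}, arXiv:1507.02601.

\bibitem{GO03}
{\sc L.~Giacomelli and F.~Otto}, {\em Rigorous lubrication approximation}, Interfaces Free Bound., 5 (2003), pp.~483--529.

\bibitem{JM14}
{\sc M.~Jazar and R.~Monneau}, {\em Derivation of seawater intrusion models by formal asymptotics}, SIAM J. Appl. Math., 74 (2014), pp.~1152--1173.

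\bibitem{Ju15}
{\sc A.~J\"ungel}, {\em The boundedness-by-entropy method for cross-diffusion systems}, Nonlinearity, 28 (2015), pp.~1963--2001.

\bibitem{LM17}
{\sc Ph.~Lauren\c cot and B.-V. Matioc}, {\em Self-similarity in a thin film Muskat problem}, SIAM J. Math. Anal., 49 (2017), pp.~2790--2842; arXiv:1409.7329.

\bibitem{MP12}
{\sc B.-V. Matioc and G.~Prokert}, {\em Hele-Shaw flow in thin threads: a rigorous limit result}, Interfaces Free Bound., 14 (2012), pp.~205--230.

\bibitem{Mu81}
{\sc F.~Murat}, {\em L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$}, J. Math. Pures Appl. (9), 60 (1981), pp.~309--322.

\bibitem{Mu34}
{\sc M.~Muskat}, {\em Two fluid systems in porous media. The encroachment of water into an oil sand}, Physics, 5 (1934), pp.~250--264.

\bibitem{Ot99}
{\sc F.~Otto}, {\em Evolution of microstructure in unstable porous media flow: a relaxational approach}, Comm. Pure Appl. Math., 52 (1999), pp.~873--915.

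\bibitem{Ri72}
{\sc S.~Richardson}, {\em Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel}, J. Fluid Mech., 56 (1972), pp.~609--618.

\bibitem{Sz12}
{\sc L.~Sz\'ekelyhidi, Jr.}, {\em Relaxation of the incompressible porous media equation}, Ann. Sci. \'Ec. Norm. Sup\'er. (4), 45 (2012), pp.~491--509.

\bibitem{Wa26}
{\sc Z.~Wang}, {\em Global in time estimates for multi-phase Muskat problem}, arXiv:2604.12785.

\bibitem{WM00}
{\sc A.~W. Woods and R.~Mason}, {\em The dynamics of two-layer gravity-driven flows in permeable rock}, J. Fluid Mech., 421 (2000), pp.~83--114.

\end{thebibliography}

\end{document}
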